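\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Pu}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{On non-homogeneous blow-ups in fully nonlinear parabolic bilateral obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blow-ups of solutions of bilateral obstacle problems for the Pucci operators with quadratic obstacles are shown to be neither unique nor homogeneous in general. This holds for every ellipticity ratio larger than one when $n\geq4$, and for ratios close to one when $n=3$. For certain Bellman operators, such singularities are shown to occur for an open set of Cauchy-Dirichlet data. Both results are derived from a structure theorem for operators close to the Laplacian: the blow-ups with thick coincidence sets form a sphere, on which rescaling acts as a flow whose velocity is explicit to leading order.
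\end{abstract}

\noindent{\it Keywords:} fully nonlinear parabolic equations, obstacle problems, free boundaries, blow-ups.\\
{\it 2020 MSC:} 35R35, 35K55, 35J60, 35B44, 35D40.

\section{Introduction}

This paper is concerned with the parabolic bilateral obstacle problem
\begin{equation}\label{E}
\min\{\max\{u_t+F(D^2u),\,u-\psi\},\,u-\varphi\}=0\quad\mbox{in }\Omega_T:=\Omega\times(0,T]
\end{equation}
near a point where the obstacles touch. Here $\Omega\subset\R^n$ is a domain containing the origin, $F$ is a uniformly elliptic function on the space $S^n$ of symmetric matrices, and $\varphi\leq\psi$ are quadratic forms in $x$. The basic examples of $F$ are the Pucci operators
\[
\Pu^+_{\lambda,\Lambda}(X):=\max_{\lambda I\leq A\leq\Lambda I}(-\Tr AX),\qquad
\Pu^-_{\lambda,\Lambda}(X):=-\Pu^+_{\lambda,\Lambda}(-X).
\]
A \emph{blow-up} of $u$ at $(0,t_0)$ is a locally uniform limit in $\R^n\times(-\infty,0]$ of $r^{-2}u(rx,t_0+r^2t)$ along a sequence $r\to0$. It is \emph{homogeneous} if it is invariant under these rescalings.

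The first order theory of (\ref{E}) is well understood. L. F. Duque \cite{D} proved H\"older estimates on $Du$ for separated obstacles. S. Koike and S. Tateyama \cite{KT} treated elliptic equations with unbounded ingredients. Tateyama \cite{T} treated the parabolic case, and showed that the H\"older estimate on $Du$ survives when the obstacles touch. The next question is what happens at second order, which is the order that decides the shape of the coincidence sets.

Where $\varphi<\psi$, the problem is locally unilateral, and the results known for the Laplacian have been found to persist for convex $F$. In the elliptic case, blow-ups are unique and homogeneous by the work of L. A. Caffarelli \cite{C} for the Laplacian, and of K. Lee \cite{L} and O. Savin and H. Yu \cite{SY} for convex $F$ of class $C^1$. See \cite{AK} for parabolic equations. Half-space blow-ups are also obtained when the obstacles coincide on a thick set, under a thickness assumption on the solution; see \cite{LPS} for the Laplacian and \cite{LP} for fully nonlinear operators.

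Isolated touching points were studied by G. Aleksanyan \cite{A} for the Laplace equation. She derived from the monotonicity formula of G. S. Weiss \cite{We} that all blow-ups are homogeneous. In the plane, she classified them and proved uniqueness results. Among them are \emph{double-cone solutions}, whose two coincidence sets are cones with a common vertex, and she also found such a solution in $\R^3$. In view of the unilateral theory, one would expect homogeneity and uniqueness to extend to convex $F$.

We show that this expectation is wrong for $n\geq3$, and we describe what takes its place for operators close to the Laplacian.
\begin{itemize}
\item For such operators and $\psi=-\varphi=|x|^2$, the blow-ups at free boundary points with thick coincidence sets are parametrized by an axis $\nu\in\partial B_1$. Under rescaling, the axis moves along a vector field which we compute to leading order (Theorem \ref{thm:flow}).
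\item For the Pucci operators, there are quadratic obstacles for which this motion is periodic. Then blow-ups are neither unique nor homogeneous, and the coincidence sets have no tangent cones (Theorem \ref{thm:pucci}). In particular, no Weiss-type formula can hold for these problems.
\item For suitable Bellman operators with finitely many controls, non-homogeneous blow-ups cannot be removed by perturbing the Cauchy-Dirichlet data. In even dimensions, they occur whenever the touching point is a free boundary point with thick coincidence sets (Theorem \ref{thm:bellman}).
\end{itemize}

Non-uniqueness of blow-ups is known for the unilateral problem with a rough right hand side \cite{B}, and for harmonic maps \cite{Wh}. In those examples each blow-up is still homogeneous. In ours, the equation has constant coefficients, the obstacles are polynomials, and the motion persists in the limit.

Regarding $-\log|x|$ as time and reducing an elliptic problem to a finite-dimensional flow is in the spirit of the spatial dynamics of K. Kirchg\"assner \cite{K}. We construct the flow by compactness and degree theory, so that no regularity of the free boundary is needed. Its velocity is read off from the failure of the conservation law which Noether's theorem associates with rotations. The periodic orbits come from a topological form of the Hopf bifurcation.

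Section 2 collects basic facts and states the main results. In Section 3, we show that $u_t$ vanishes at the touching point, and that small rescalings are close to homogeneous solutions for the Laplacian. The flow is constructed in Section 4, and applied to Pucci and Bellman operators in Section 5. The Appendix contains the facts on homogeneous solutions that we use.

\section{Preliminaries and main results}

Throughout, $n\geq3$ and $p:=2n+4$. We write $\Sp:=\partial B_1$, $Q_r:=B_r\times(-r^2,0]$ and $Q_r(x,t):=(x,t)+Q_r$. The parabolic boundary of $\Omega_T$ is $\partial_p\Omega_T$, and $|X|^2:=\Tr X^2$ for $X\in S^n$. A \emph{solution} of (\ref{E}) is an $L^p$-viscosity solution. Since the data are continuous, this is the same as a viscosity solution in the usual sense \cite{CIL,CKS}. A solution which does not depend on $t$ is called \emph{stationary}.

For a function $u$ of $x$ with $\varphi\leq u\leq\psi$, we put $u_r(x):=r^{-2}u(rx)$ and
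\[
C^+[u]:=\{u=\psi\},\quad C^-[u]:=\{u=\varphi\},\quad N[u]:=\{\varphi<u<\psi\}.
\]
The origin is a \emph{free boundary point} of $u$ if neither $C^+[u]$ nor $C^-[u]$ is a neighborhood of it.

Except in Theorem \ref{thm:pucci} and its proof, we assume that
\begin{equation}\label{model}
\begin{gathered}
\psi=-\varphi=|x|^2,\qquad F(X)=-\Tr X+H(X),\\
\|H\|:=|H(O)|+\mathrm{Lip}(H)\leq\e_0 .
\end{gathered}
\end{equation}
The constant $\e_0>0$ depends only on $n$, and will be decreased finitely many times. We do not assume that $H$ is convex or differentiable.

\subsection{Basic properties}

The first proposition is standard.

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item[(i)] Let $\Omega$ be a ball. For continuous $g$ on $\overline{\partial_p\Omega_T}$ with $\varphi\leq g\leq\psi$, there is exactly one solution $u\in C(\overline\Omega_T)$ with datum $g$. Its modulus of continuity is controlled by that of $g$, uniformly in $H$, and $\sup(u-\tilde u)^+\leq\sup(g-\tilde g)^+$. The same holds for the stationary Dirichlet problem.
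\item[(ii)] Solutions are locally bounded in $W^{2,1}_p$, uniformly in $H$.
\item[(iii)] If $u$ and $\tilde u$ are solutions, then $(u-\tilde u)^+$ and $|u-\tilde u|$ are subsolutions of
\begin{equation}\label{sub}
v_t+\Pu^-_{1/2,2}(D^2v)=0.
\end{equation}
If they are stationary, then $\Tr(A(x)D^2(u-\tilde u))=0$ in $N[u]\cap N[\tilde u]$, for some measurable $A$ with $|A-I|\leq\|H\|$.
\item[(iv)] If $F(D^2u)=0$ in $B_1$, then $\|u\|_{C^{2,1/2}(B_{1/2})}\leq C(\|u\|_{L^\infty(B_1)}+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Existence and equi-continuity are in \cite[Theorems 2.9 and 2.10]{T} and \cite{KT}; for comparison see \cite{CIL}. As $\e_0$ is small, the term $H(D^2u)$ is absorbed in the Calder\'on-Zygmund estimates, so $u_t+F(D^2u)=f$ has the same $W^{2,1}_p$ theory as the heat equation. Solutions are limits of penalized solutions with uniformly bounded penalty terms \cite[Theorem 4.2]{T}, which gives (ii). Almost everywhere in $\{u>\tilde u\}$, we have $u_t+F(D^2u)\leq0\leq\tilde u_t+F(D^2\tilde u)$, with equalities where neither function touches an obstacle. This gives (iii). For (iv), apply the $W^{2,p}$ estimate to difference quotients of $u$.
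\end{proof}

We use the weak Harnack inequality in the following form.

\begin{prop}[cf. \cite{Wa} and Proposition 2.4 in \cite{T}]\label{prop:wh}
For $\theta\in(0,1)$, there is $c\in(0,1)$ with the following property. If $v\leq M$ is a subsolution of $(\ref{sub})$ in $Q_{2r}$, and $v\leq M'\leq M$ on a subset of $Q_r(0,-3r^2)$ of measure at least $\theta|Q_r|$, then $v\leq M-c(M-M')$ in $Q_r$.
\end{prop}

We next introduce the double-cone solutions. For $\nu\in\Sp$, put $s:=\la x,\nu\ra/|x|$. The function $|x|^2q(s)$ is harmonic exactly where
\begin{equation}\label{ode}
(1-s^2)q''-(n-1)sq'+2nq=0.
\end{equation}
Let $q_0$ be the odd solution of (\ref{ode}) with $q_0'(0)=1$. Its derivative has exactly one zero $s_0$ in $(0,1)$; see the Appendix. Put $q:=q_0/q_0(s_0)$ on $[-s_0,s_0]$, and $q(s):=\pm1$ for $\pm s\geq s_0$. We define
\[
w_\nu(x):=|x|^2q(s),\qquad J_{\nu,\zeta}(x):=|x|\,q'(s)\la x,\zeta\ra\quad\mbox{for }\zeta\perp\nu .
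\]
Thus $J_{\nu,\zeta}$ is the derivative of $w_\nu$ with respect to $\nu$ in the direction $\zeta$. The sets $C^\pm[w_\nu]$ are circular cones about $\pm\nu$, and $N[w_\nu]$ is the cone over the connected band $\Sigma_\nu:=\Sp\cap\{|s|<s_0\}$. Let
\[
\cC:=\{w_\nu:\nu\in\Sp\},\qquad \cQ:=\{\mbox{harmonic quadratic forms }P:\ |P|\leq|x|^2\}.
\]
The following auxiliary facts are proved in the Appendix.

\begin{prop}\label{prop:cone}
\begin{enumerate}
\item[(i)] $1/n<s_0^2<1/2$.
\item[(ii)] For $H=0$, the set of homogeneous stationary solutions is $\cC\cup\cQ\cup\{\varphi,\psi\}$.
\item[(iii)] The Dirichlet eigenspace of $-\Delta_\Sp$ in $\Sigma_\nu$ for the eigenvalue $2n$ is $\{J_{\nu,\zeta}:\zeta\perp\nu\}$.
\end{enumerate}
\end{prop}

To $G\in C(S^n)$, we associate the tangent vector field $V_G$ on $\Sp$ determined by
\begin{equation}\label{V}
\int_\Sp J_{\nu,V_G(\nu)}\,J_{\nu,\zeta}=-\int_{B_1}G(D^2w_\nu)\,J_{\nu,\zeta}\,dx\quad\mbox{for all }\zeta\perp\nu .
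\end{equation}
It depends linearly and continuously on the restriction of $G$ to the compact set $\cK:=\overline{\{D^2w_\nu(x):\nu\in\Sp,\ x\in\Sigma_\nu\}}$.

\subsection{Main results}

We begin with the structure theorem, which is proved in Section 4.

\begin{thm}\label{thm:flow}
There are $\e_0,C_0>0$ and a modulus of continuity $\omega_0$, depending only on $n$, such that the following holds under $(\ref{model})$. There exist a continuous family $\{U_\nu\}_{\nu\in\Sp}$ of distinct stationary solutions in $\R^n$, and a continuous flow $\{\Phi_\tau\}_{\tau\in\R}$ on $\Sp$ with a continuous velocity field $b_H$, such that:
\begin{enumerate}
\item[(i)] $|D^2U_\nu|\leq C_0$ in $\R^n$, $|U_\nu-w_\nu|\leq\omega_0(\|H\|)$ in $B_1$, and
\[
(U_\nu)_r=U_{\Phi_\tau(\nu)}\quad\mbox{for }\tau=-\log r.
\]
\item[(ii)] $|b_H-V_H|\leq\|H\|\,\omega_0(\|H\|)$ on $\Sp$.
\item[(iii)] Let $u$ be any solution, and let the origin be a free boundary point of $v:=u(\cdot,t_0)$. Then either every blow-up of $u$ at $(0,t_0)$ is one of the $U_\nu$, or
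\begin{equation}\label{thin}
\limsup_{r\to0}\frac{|B_r\setminus N[v]|}{|B_r|}\leq\omega_0(\|H\|).
\end{equation}
\end{enumerate}
\end{thm}

\begin{dfn}
We call $(0,t_0)$ a spiral point of $u$ if no blow-up at $(0,t_0)$ is homogeneous, and neither of the two sets $\Sp\cap r^{-1}C^\pm[u(\cdot,t_0)]$ converges in the Hausdorff distance as $r\to0$.
\end{dfn}

A rescaling of a blow-up is again a blow-up, so there is a continuum of blow-ups at a spiral point. The next two theorems are proved in Section 5.

\begin{thm}\label{thm:pucci}
Let $F$ be $\Pu^+_{\lambda,\Lambda}$ or $\Pu^-_{\lambda,\Lambda}$ with $0<\lambda<\Lambda$. Assume that $n\geq4$, or that $n=3$ and $\Lambda/\lambda$ is sufficiently close to $1$. Then there are quadratic forms $\varphi\leq\psi$ with
\[
F(D^2\psi)<0<F(D^2\varphi),\qquad \mathrm{rank}\,D^2(\psi-\varphi)=3,
\]
and a stationary solution $u\in C^{1,1}(\R^n)$ of $(\ref{E})$ for which the origin is a spiral point. Moreover, $u(\rho x)=\rho^2u(x)$ for some $\rho\in(0,1)$.
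\end{thm}

\begin{thm}\label{thm:bellman}
For each $n\geq3$, there are $c>0$ and a maximum $G$ of finitely many affine functions on $S^n$, with $G(O)=0$, such that the following holds under $(\ref{model})$ whenever $0<\e\leq c$ and $\|H-\e G\|\leq c\e$.
\begin{enumerate}
\item[(i)] Let $\Omega=B_2$. For some $T>0$, there is a nonempty set of Cauchy-Dirichlet data, open in the uniform norm among continuous data with $\varphi\leq g\leq\psi$, for each of which the solution has a spiral point $(0,t_0)$ with $0<t_0<T$.
\item[(ii)] Let $n$ be even, and let $u$ be any solution. If the origin is a free boundary point of $u(\cdot,t_0)$ and $(\ref{thin})$ fails, then $(0,t_0)$ is a spiral point.
\end{enumerate}
\end{thm}

\begin{rem}
For $H=\e G$, we have $F(X)=\max_{1\leq j\leq m}\{-\Tr(A_jX)-f_j\}$ with constant $A_j$ and $f_j$. Assertion (ii) cannot hold for odd $n$, since then every flow on $\Sp$ has a fixed point. We do not know whether spiral points exist for $n=2$, or for the Pucci operators with $n=3$ and large $\Lambda/\lambda$.
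\end{rem}

\section{Estimates near the touching point}

\subsection{The time derivative}

The following lemma reduces the study of blow-ups to an elliptic problem.

\begin{lem}\label{lem:time}
There is a modulus of continuity $\omega$, depending only on $n$, such that every solution in $Q_2(0,t_0)$ satisfies $|u_t|\leq\omega(r)$ a.e. in $Q_r(0,t_0)$ for $r\leq1$.
\end{lem}

\begin{proof}
Let $t_0=0$, and put $v^h(x,t):=(u(x,t)-u(x,t-h))/h$ for small $h>0$. By Proposition \ref{prop:basic}, the functions $(v^h)^\pm$ are subsolutions of (\ref{sub}), bounded in $L^p(Q_{3/2})$. The local maximum principle \cite{Wa} gives $|v^h|\leq K$ in $Q_1$, with $K=K(n)$.

Let $M(r)$ be the essential supremum of $u_t$ in $Q_r$. Suppose that $M(3r)\geq m$, where $0<m\leq1$ and $3r\leq1$. For small $h$, we have $v^h\leq M(3r)$ in $Q_{2r}$. Since $|u|\leq|x|^2$, the mean of $v^h(x,\cdot)$ over $(-4r^2,-3r^2)$ is at most $2|x|^2/r^2$. This is at most $m/4$ if $|x|^2\leq mr^2/8$. As $v^h\geq-K$, we have $v^h\leq m/2$ on a portion of $Q_r(0,-3r^2)$ bounded below in terms of $m$ and $n$. Applying Proposition \ref{prop:wh} to $(v^h)^+$ and letting $h\to0$, we get
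\[
M(r)\leq M(3r)-c(m,n),\qquad c(m,n)>0.
\]
Hence $M(3^{-k})<m$ for some $k$ bounded in terms of $m$ and $n$. The same argument applies to $-u_t$.
\end{proof}

For $\eta\in[0,1]$, we call a function $u\in W^{2,p}_{\rm loc}$ of $x$ an \emph{$\eta$-solution} if
\[
|u|\leq|x|^2,\qquad |F(D^2u)|\leq\eta\quad\mbox{a.e. in }N[u].
\]
Since $F(2I)<0<F(-2I)$, the $0$-solutions are the stationary solutions. The class of $\eta$-solutions is invariant under $u\mapsto u_r$. It is locally bounded in $W^{2,p}$, because $|\Delta u|\leq C+\e_0|D^2u|$ a.e., and so it is precompact in $C^1_{\rm loc}$. By the stability of viscosity inequalities, it is preserved under locally uniform limits, also when $H$ and $\eta$ converge along the sequence.

Lemma \ref{lem:time} shows that $u(\cdot,t)$ is an $\omega(r)$-solution in $B_r$ for small $r$ and a.e. $t\in(t_0-r^2,t_0)$. Therefore
\begin{equation}\label{slice}
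u(\cdot,t_0)\mbox{ is an $\omega(r)$-solution in }B_r\mbox{ for small }r.
\end{equation}
Moreover, the blow-ups at $(0,t_0)$ are stationary solutions, and they are exactly the limits of $(u(\cdot,t_0))_r$ as $r\to0$.

\subsection{Approximation by homogeneous solutions}

We start from the usual non-degeneracy estimate (cf. \cite{C}).

\begin{lem}\label{lem:nd}
If $u$ is a $1$-solution near $\overline B_r(y)$ and $\psi-u\leq r^2/8$ in $B_r(y)$, then $u=\psi$ in $B_{r/2}(y)$. The analogous statement holds for $\varphi$.
\end{lem}

\begin{proof}
Suppose that $u(x_0)<\psi(x_0)$ with $x_0\in B_{r/2}(y)$. We have $F(I)<-1\leq F(D^2u)$ a.e. in $D:=\{u<\psi\}\cap B_r(y)$. So $\psi-\frac12|x-x_0|^2-u$ attains its maximum over $\overline D$ on $\partial D$. But it is positive at $x_0$ and nonpositive on $\partial D$.
\end{proof}

Lemma \ref{lem:nd} has two consequences for $1$-solutions.
\begin{enumerate}
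\item[(N1)] Coinciding with a given obstacle near the origin is an open condition under uniform convergence. Hence having the origin as a free boundary point is a closed condition.
\item[(N2)] If $u^k\to w_\nu$ locally uniformly, then every compact subset of the interior of $C^\pm[w_\nu]$ lies in $C^\pm[u^k]$ for large $k$.
\end{enumerate}

Below, $\dist$ refers to the norm of $L^\infty(B_1)$. The Weiss functional
\[
W(u):=\int_{B_1}|Du|^2\,dx-2\int_\Sp u^2
\]
is bounded and uniformly continuous in this norm on the set of $1$-solutions in $B_2$. If $H=0$ and $u$ is a stationary solution, then $(\la x,Du\ra-2u)\Delta u=0$ a.e. As in \cite{We,A}, this gives
\begin{equation}\label{weiss}
\frac{d}{dr}W(u_r)=\frac2r\int_\Sp(\la x,Du_r\ra-2u_r)^2 .
\end{equation}
For homogeneous $u$, we have $W(u)=-\int_{B_1}u\Delta u$. So $W=0$ on $\cQ$, while $W$ equals a constant $W_*<0$ on $\cC$.

\begin{lem}\label{lem:close}
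For every $\delta>0$, there are $\sigma,r_0\in(0,1)$ with the following property. Let $\|H\|\leq\sigma$, and let $u$ be a $\sigma$-solution in $B_2$ with a free boundary point at the origin.
\begin{enumerate}
\item[(i)] If $W(u)\leq W_*/2$, then $\dist(u_r,\cC)\leq\delta$ and $W(u_r)<W_*/2$ for $r\leq r_0$.
\item[(ii)] If $W(u_r)>W_*/2$ for all $r\leq1$, then $\dist(u_r,\cQ)\leq\delta$ for $r\leq r_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mathcal H:=\cC\cup\cQ\cup\{\varphi,\psi\}$. We first claim that for each $\delta>0$ there is $\sigma(\delta)>0$ such that, if $\|H\|\leq\sigma(\delta)$ and $v$ is a $\sigma(\delta)$-solution in $B_2$, then
\begin{equation}\label{drop}
\dist(v,\mathcal H)\geq\delta\quad\Longrightarrow\quad W(v_{1/2})\leq W(v)-\sigma(\delta).
\end{equation}
Otherwise, we obtain in the limit a stationary solution $v$ for $H=0$ with $\dist(v,\mathcal H)\geq\delta$ and $W(v_{1/2})\geq W(v)$. By (\ref{weiss}), $v$ is homogeneous in $B_1\setminus B_{1/2}$. Its homogeneous extension is a stationary solution, which equals $v$ in $B_1$ by uniqueness. This contradicts Proposition \ref{prop:cone} (ii).

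We may assume $\delta$ so small that $W$ varies by less than $|W_*|/4$ between $1$-solutions in $B_2$ at distance at most $\delta$. Fix $0<\beta<\min\{\sigma(\delta/4)/2,|W_*|/4\}$. Then fix $\delta'\leq1/8$ such that $W$ varies by at most $\beta$ over distance $4\delta'$. Put $\sigma:=\min\{\sigma(\delta/4),\sigma(\delta')\}$ and $W_k:=W(u_{2^{-k}})$.

We say that $k$ is of type $\cC$ or $\cQ$ if $u_{2^{-k}}$ has distance less than $\delta'$ from that set. Then $W_k$ and $W_{k+1}$ are both within $\beta$ of $W_*$ or of $0$, respectively. By Lemma \ref{lem:nd}, $u_{2^{-k}}$ is never within $\delta'$ of an obstacle. So, if $k$ has no type, (\ref{drop}) gives $W_{k+1}\leq W_k-\sigma$. Since $W$ is bounded, there is $k_0=k_0(\sigma,n)$ such that among any $k_0$ consecutive indices at least one has a type.

In case (i), we have $W_k\leq W_*/2$ for all $k$ by induction, so only type $\cC$ occurs. In case (ii), only type $\cQ$ occurs. The sequence $W_k$ decreases between indices with a type. Hence, for all $k\geq k_0$, it is within $\beta$ of $W_*$ in case (i), and of $0$ in case (ii). Thus $W_k-W_{k+1}\leq2\beta<\sigma(\delta/4)$, and (\ref{drop}) gives $\dist(u_{2^{-k}},\mathcal H)<\delta/4$. We may assume $\delta\leq1/2$, so the nearby element of $\mathcal H$ is not an obstacle. The value of $W_k$ shows that it lies in $\cC$ in case (i), and in $\cQ$ in case (ii). Passing to $r\in[2^{-k-1},2^{-k}]$ increases the distance by a factor of at most $4$.
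\end{proof}

\begin{rem}\label{rem:close}
After decreasing $\sigma$, the following also holds. If $u$ is as in Lemma \ref{lem:close} and $\dist(u,\cC)\leq\sigma$, then $\dist(u_r,\cC)\leq\delta$ for all $r\leq1$. Indeed, (i) covers $r\leq r_0$, and the hypothesis covers $r_0\leq r\leq1$.
\end{rem}

\section{The flow of blow-ups}

Let $\cM_H$ be the set of stationary solutions $u$ in $\R^n$ which have a free boundary point at the origin and satisfy $W(u_r)\leq W_*/2$ for all $r>0$. It is compact in $C^1_{\rm loc}$ and invariant under rescaling. Lemma \ref{lem:close} (i), applied to $u_{1/r_0}$, gives
\begin{equation}\label{near}
\sup_{u\in\cM_H}\dist(u,\cC)\to0\quad\mbox{as }\|H\|\to0 .
\end{equation}
Since this applies at every scale, any sequence $u^k\in\cM_{H_k}$ with $\|H_k\|\to0$ has a subsequence converging in $C^1_{\rm loc}(\R^n)$ to some $w_\nu$.

Put $m(u):=c_n\int_\Sp u(x)\,x$, with $c_n>0$ chosen so that $m(w_\nu)=\nu$. Then $m(J_{\nu,\zeta})=\zeta$. For $u$ close to $\cC$, we define the \emph{axis}
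\[
a(u):=m(u)/|m(u)|.
\]
Our aim is to show that $a$ is a bijection from $\cM_H$ onto $\Sp$.

\subsection{Differences of solutions}

\begin{lem}\label{lem:diff}
Let $\|H_k\|\to0$, and let $u^k\neq\tilde u^k$ in $\cM_{H_k}$ both converge to $w_\nu$. Then, along a subsequence, $N_k:=\|u^k-\tilde u^k\|_{L^\infty(B_1)}>0$ and
\[
(u^k-\tilde u^k)/N_k\to J_{\nu,\zeta}\quad\mbox{uniformly in }B_1,\quad\mbox{for some }\zeta\neq0 .
\]
\end{lem}

\begin{proof}
Write the Dirichlet eigenvalues of $\Sigma_\nu$ as $\alpha_j(\alpha_j+n-2)$ with $\alpha_j>0$. Fix $\gamma\in(0,1)$ such that $|\alpha_j-2|\leq\gamma$ only if $\alpha_j=2$. The function $d_k(r):=\|u^k_r-\tilde u^k_r\|_{L^\infty(B_1)}$ is continuous, bounded and not identically zero. So
\[
d_k(r)\min\{r,1/r\}^\gamma
\]
has a positive maximum at some $r_k>0$. Put $v^k:=(u^k_{r_k}-\tilde u^k_{r_k})/d_k(r_k)$. Then
\begin{equation}\label{growth}
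\|v^k\|_{L^\infty(B_1)}=1,\qquad \|v^k\|_{L^\infty(B_R)}\leq\max\{R^{2+\gamma},R^{2-\gamma}\}\quad\mbox{for }R>0 .
\end{equation}
We may assume that $u^k_{r_k}\to w_{\nu'}$ and $\tilde u^k_{r_k}\to w_{\nu''}$. We claim that a subsequence of $v^k$ converges locally uniformly to a nonzero function $v$ which is homogeneous of degree two.

\underline{Case I: $\nu'\neq\nu''$.} Then $v$ is a multiple of $w_{\nu'}-w_{\nu''}$.

\underline{Case II: $\nu'=\nu''$.} Put $N:=N[w_{\nu'}]$. By Proposition \ref{prop:basic} (iii), a subsequence of $v^k$ converges locally uniformly in $N$ to a harmonic function $v$. By (N2), $v^k$ vanishes on any compact subset of $\R^n\setminus\overline N$ for large $k$.

Let $y\in\partial N$ and $L(\varrho):=\limsup_k\|v^k\|_{L^\infty(B_\varrho(y))}$. For fixed $\varrho$ and large $k$, the subsolution $|v^k|$ vanishes on a portion of $B_\varrho(y)$ which depends only on $n$. Proposition \ref{prop:wh} gives $L(\varrho)\leq(1-c)L(2\varrho)$, so $L(\varrho)\to0$ as $\varrho\to0$. Consequently, if $v$ is extended by zero outside $N$, it is continuous and $v^k\to v$ locally uniformly in $\R^n$.

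Expand $v(r\,\cdot)$ in the Dirichlet eigenfunctions of $\Sigma_{\nu'}$. The coefficients have the form $A_jr^{\alpha_j}+B_jr^{2-n-\alpha_j}$. By (\ref{growth}), only the $A_j$ with $\alpha_j=2$ can be nonzero. Proposition \ref{prop:cone} (iii) yields $v=J_{\nu',\zeta}$, with $\zeta\neq0$ by (\ref{growth}). The claim is proved.

In both cases, $d_k(Rr_k)/d_k(r_k)\to1$ locally uniformly in $R>0$. This forces $r_k\to1$, since otherwise moving $r_k$ towards $1$ by a fixed factor would increase the maximized quantity. Hence $\nu'=\nu''=\nu$, we are in Case II, and the lemma follows.
\end{proof}

The next lemma says that a one-sided perturbation of the boundary values removes the free boundary from the origin.

\begin{lem}\label{lem:order}
There is $\delta_1>0$ with the following property. Let $\|H\|\leq\delta_1$, and let $u\leq\tilde u$ be stationary solutions in $B_2$, both within $\delta_1$ of $w_\nu$ in $C(\overline B_2)$. If the origin is a free boundary point of both, then $\varphi(y)<u(y)=\tilde u(y)<\psi(y)$ for some $y\in\partial B_2$.
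\end{lem}

\begin{proof}
Put $A(u,\tilde u):=\min\{\tilde u(x)-u(x):|x|=1/2,\ |u(x)|\leq|x|^2/2\}$. We claim that there are $\rho,\delta\in(0,1)$ such that
\begin{equation}\label{double}
A(u_\rho,\tilde u_\rho)\geq2A(u,\tilde u)
\end{equation}
for all stationary solutions $u\leq\tilde u$ in $B_2$ with $\|H\|$, $\dist(u,\cC)$, $\dist(\tilde u,\cC)\leq\delta$.

Fix $s_1\in(1/\sqrt n,s_0)$ with $q(s_1)>1/2$. Let $\Psi$ be a positive homogeneous harmonic function in the cone $\{|s|<s_1\}$ which vanishes on its boundary. This cone strictly contains the positivity set of the harmonic polynomial $|x|^2(1-ns^2)$, so the degree $\alpha$ of $\Psi$ lies in $(0,2)$.

Suppose that (\ref{double}) fails for a given $\rho$ and a sequence $(H_k,u^k,\tilde u^k)$ with $\delta\to0$. Then $A_k:=A(u^k,\tilde u^k)>0$. The limits of $u^k$ and $\tilde u^k$ in $B_1$ are odd and ordered, so they are the same $w_\nu$. By Proposition \ref{prop:basic} (iii) and the Harnack inequality, a subsequence of $(\tilde u^k-u^k)/A_k$ converges locally uniformly in $N[w_\nu]\cap B_1$ to a positive harmonic function $v$. It equals $1$ at some point with $|x|=1/2$ and $|q(s)|\leq1/2$. The Harnack inequality and the maximum principle give $v\geq c\Psi$ in $\{|s|<s_1\}\cap B_{1/2}$. Therefore
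\[
2\geq\liminf_kA(u^k_\rho,\tilde u^k_\rho)/A_k\geq c'\rho^{\alpha-2},
\]
where $c'>0$ depends only on $n$. This is false for small $\rho$, which proves the claim.

If $\delta_1$ is small, Remark \ref{rem:close} allows us to iterate (\ref{double}) indefinitely. As $A\leq1/2$, we conclude that $A(u,\tilde u)=0$. Let $x_0$ be a point where this minimum is attained. For small $\delta_1$, the segment from $x_0$ to $y:=4x_0$ lies in $N[u]\cap N[\tilde u]$. By the strong maximum principle, $u=\tilde u$ on this segment.
\end{proof}

\subsection{Construction of the flow}

We write $[v]:=\min\{\max\{v,\varphi\},\psi\}$.

\begin{prop}\label{prop:bij}
If $\e_0$ is small, then $a:\cM_H\to\Sp$ is a bijection.
\end{prop}

\begin{proof}
In the situation of Lemma \ref{lem:diff}, we have $a(u^k)-a(\tilde u^k)=N_k(\zeta+o(1))\neq0$. This proves injectivity for small $\e_0$, by contradiction.

For surjectivity, fix $h_0>0$ so small that Lemma \ref{lem:order} and Remark \ref{rem:close} apply to stationary solutions $u$ within $2h_0$ of $w_\nu$ in $C(\overline B_2)$, when $\|H\|$ is small. We require that $|a(u)-\nu|<1$ for such $u$, and that $a(u_r)$ be defined for all $r\leq1$ if the origin is a free boundary point.

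For $|h|\leq h_0$, let $u^{\nu,h}$ be the stationary solution in $B_2$ with boundary values $[w_\nu+h]$. It is continuous in $(\nu,h)$ and nondecreasing in $h$. As $\|H\|\to0$, it converges uniformly in $(x,\nu,h)$ to the corresponding solution for $H=0$, by equi-continuity and uniqueness. In particular, $|u^{\nu,h}-w_\nu|\leq2h_0$ for small $\e_0$.

When $H=0$, Lemma \ref{lem:order} applied to $w_\nu\leq u^{\nu,h_0}$ shows that the origin is not a free boundary point of $u^{\nu,h_0}$. So $u^{\nu,h_0}=\psi$ near the origin, and likewise $u^{\nu,-h_0}=\varphi$ near the origin. By (N1) and the compactness of $\Sp$, both statements persist for $\|H\|\leq\e_0$. By (N1) and connectedness, there is $h(\nu)$ such that the origin is a free boundary point of $u^\nu:=u^{\nu,h(\nu)}$. It is unique by Lemma \ref{lem:order}. The graph of $h(\cdot)$ is closed, so $h(\cdot)$ is continuous.

The maps $\nu\mapsto a(u^\nu_r)$, $0<r\leq1$, are homotopic to each other, and for $r=1$ to the identity. Hence they map $\Sp$ onto $\Sp$. Given $\nu_*\in\Sp$, choose $\nu_j$ with $a(u^{\nu_j}_{1/j})=\nu_*$. By (N1) and Lemma \ref{lem:close} (i), a subsequence of $u^{\nu_j}_{1/j}$ converges to an element of $\cM_H$ with axis $\nu_*$.
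\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Let $U_\nu$ be the element of $\cM_H$ with axis $\nu$, and put $\Phi_\tau(\nu):=a((U_\nu)_r)$ for $\tau=-\log r$. By compactness and Proposition \ref{prop:bij},
\begin{equation}\label{cont}
U_\nu\in C^1_{\rm loc}(\R^n)\mbox{ depends continuously on }(\nu,H),
\end{equation}
where $H$ varies in the locally uniform topology. Thus $\Phi$ is a continuous flow. The derivative of $(U_\nu)_r$ with respect to $\tau$ at $\tau=0$ is $2U_\nu-\la x,DU_\nu\ra$, so $\Phi$ has a continuous velocity field $b_H$.

(i) In view of (\ref{near}), only the bound on the Hessian of $U=U_\nu$ remains. It is clear a.e. on the coincidence sets. Let $x\in N[U]$, let $y$ be a nearest point of $\R^n\setminus N[U]$, say $U(y)=\varphi(y)$, and put $r:=|x-y|$. The function $U-\varphi\geq0$ vanishes at $y$, and solves in $\R^n$ a linear uniformly elliptic equation with bounded right hand side. The Harnack inequality gives $U-\varphi\leq Cr^2$ in $B_{2r}(y)$. So $U$ differs from an affine function by at most $Cr^2$ in $B_r(x)$, and Proposition \ref{prop:basic} (iv) gives $|D^2U(x)|\leq C_0$.

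(ii) Let $u\in\cM_H$ and $z:=2u-\la x,Du\ra$. For an antisymmetric matrix $S$, put $Ru:=\la Sx,Du\ra$. Since $Sx$ is divergence free and tangent to $\Sp$,
\[
\int_{B_1}\la Du,D(Ru)\ra=\frac12\int_{B_1}R(|Du|^2)=0,\qquad\int_\Sp u\,Ru=0 .
\]
Moreover, $Ru=0$ outside $N[u]$, and $\Delta u=H(D^2u)$ in $N[u]$. Integrating $\Delta u\,Ru$ over $B_1$, we obtain
\begin{equation}\label{noether}
\int_\Sp z\,Ru=-\int_{B_1}H(D^2u)\,Ru\,dx .
\end{equation}

Now let $\|H_k\|\to0$ and $u^k\in\cM_{H_k}$, with $\nu_k:=a(u^k)\to\nu$. Define $z^k$ as above, and put $N_k:=\|z^k\|_{L^\infty(B_1)}$. If $N_k>0$, then $z^k/N_k$ is the uniform limit of the normalized differences of $u^k_r$ and $u^k$ as $r\uparrow1$. We apply Lemma \ref{lem:diff} to $u^k_{r_k}$ and $u^k$, with $r_k$ sufficiently close to $1$. Along a subsequence, this gives $\zeta\neq0$ such that
\[
z^k=N_k(J_{\nu,\zeta}+o(1))\quad\mbox{in }\overline B_1,\qquad b_{H_k}(\nu_k)=N_k(\zeta+o(1)).
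\]
These relations are trivially true if $N_k=0$.

Given $\zeta'\perp\nu$, choose $S$ with $S^T\nu=\zeta'$. Then $Ru^k\to Rw_\nu=J_{\nu,\zeta'}$ uniformly in $B_1$. The Hessians $D^2u^k$ are bounded in $L^p(B_1)$, and converge to $D^2w_\nu$ locally uniformly in $N[w_\nu]$ by Proposition \ref{prop:basic} (iv). As $J_{\nu,\zeta'}=0$ outside $N[w_\nu]$, (\ref{noether}) and (\ref{V}) give
\[
N_k\Big(\int_\Sp J_{\nu,\zeta}J_{\nu,\zeta'}+o(1)\Big)=\int_\Sp J_{\nu,V_{H_k}(\nu)}J_{\nu,\zeta'}+o(1)\|H_k\| .
\]
The choice $\zeta'=\zeta$ shows that $N_k\leq C\|H_k\|$. Letting $\zeta'$ run through a basis of $\nu^\perp$, we get $b_{H_k}(\nu_k)=V_{H_k}(\nu)+o(1)\|H_k\|$. Also $V_{H_k}(\nu)-V_{H_k}(\nu_k)=o(1)\|H_k\|$. Since the original sequence was arbitrary, (ii) follows.

(iii) Let $\delta>0$ be such that $\|H\|\leq\sigma$ in Lemma \ref{lem:close}; we can let $\delta\to0$ as $\|H\|\to0$. By (\ref{slice}), after a rescaling, $v$ is a $\sigma$-solution in $B_2$. If $W(v_r)\leq W_*/2$ for some $r\leq1$, then the same holds for all small $r$, and every blow-up belongs to $\cM_H$. Otherwise, for each small $r$, there is $P\in\cQ$ such that
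\[
B_1\setminus N[v_r]\subset\{x\in B_1:|P|\geq|x|^2-\delta\}.
\]
The set $\cQ$ is compact and does not contain $\pm|x|^2$. So the measure of the right hand side tends to $0$ with $\delta$, uniformly in $P$. This is (\ref{thin}).
\end{proof}

\section{Existence of spiral points}

We first record how spiral points are detected by the flow.

\begin{lem}\label{lem:spiral}
Given $c>0$, the following holds for small $\|H\|$. If every blow-up of $u$ at $(0,t_0)$ is some $U_\nu$ for which $\{\Phi_\tau(\nu):\tau\geq0\}$ has diameter at least $c$, then $(0,t_0)$ is a spiral point.
\end{lem}

\begin{proof}
No such $U_\nu$ is homogeneous, and there are two blow-ups whose axes are at distance at least $c/2$. Put $v:=u(\cdot,t_0)$. If $v_{r_j}\to U_\nu$, then by (\ref{near}) and (N2), the sets $\Sp\cap C^\pm[v_{r_j}]$ are eventually close to the caps $\Sp\cap C^\pm[w_\nu]$ in the Hausdorff distance. The error tends to $0$ with $\|H\|$, while the caps for the two axes are a fixed distance apart.
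\end{proof}

Next we rewrite $V_G$. Let $\theta=s\nu+\sqrt{1-s^2}\,e$, where $|s|<s_0$ and $e\perp\nu$ is a unit vector. Put $\xi:=2q-sq'$, so that $\xi'=q'-sq''>0$ by (\ref{Y}) below. Differentiating $Dw_\nu=\xi x+|x|q'\nu$, we find
\begin{equation}\label{hess}
D^2w_\nu(\theta)=\xi I+q''\nu\otimes\nu+\xi'(\nu\otimes\theta+\theta\otimes\nu-s\,\theta\otimes\theta).
\end{equation}
The coefficients of the last two terms with respect to $\nu,\theta$ have determinant $-s\xi'q''-\xi'^2=-\xi'q'<0$. Also $\la D^2w_\nu(\theta)\nu,e\ra=\xi'(1-s^2)^{3/2}>0$. Consequently,
\begin{equation}\label{frame}
\begin{gathered}
D^2w_\nu(\theta)=X(s,f):=\xi I+\mu_1f_1\otimes f_1+\mu_2f_2\otimes f_2,\\
\nu=\cos\alpha\,f_1-\sin\alpha\,f_2,\qquad e=\sin\alpha\,f_1+\cos\alpha\,f_2 .
\end{gathered}
\end{equation}
Here $f=(f_1,f_2)$ is an orthonormal pair, and $\mu_1>0>\mu_2$ and $\alpha\in(0,\pi/2)$ are continuous functions of $s$ alone. In these coordinates, (\ref{V}) reads
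\begin{equation}\label{V2}
V_G(\nu)=-\int_{-s_0}^{s_0}\Big(\fint_{e\perp\nu}G(D^2w_\nu(\theta))\,e\,de\Big)k(s)\,ds,
\end{equation}
where $k$ is a positive multiple of $q'(1-s^2)^{(n-2)/2}$. The field $V_G$ is odd, and it is smooth if $G$ is smooth near $\cK$.

Only the part of (\ref{hess}) which is odd in $e$ contributes to (\ref{V2}) when $G$ is linear. Hence, for a constant $c_1>0$,
\begin{equation}\label{linear}
V_G(\nu)=-c_1(B\nu-\la B\nu,\nu\ra\nu)\quad\mbox{if }G(X)=\Tr(BX),\ B\in S^n .
\end{equation}
For any continuous tangent field $Z$, we have
\begin{equation}\label{pair}
\fint_\Sp\la V_G,Z\ra=-\int_{-s_0}^{s_0}\Big(\fint G(X(s,f))\,\widehat Z(s,f)\,df\Big)k(s)\,ds .
\end{equation}
The inner mean is over all orthonormal pairs. The function $\widehat Z(s,f)$ is the mean of $\la Z(\nu),e\ra$ over the four pairs $(\pm f_1,\pm f_2)$, all of which give the same matrix $X(s,f)$.

\subsection{The Pucci operators}

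In the next two lemmas, $n=3$. We test $V_G$ against the divergence free field
\[
Z(\nu):=D(\nu_1\nu_2\nu_3)\times\nu,\qquad \Gamma(G):=\fint_\Sp\la V_G,Z\ra .
\]
If $\Gamma(G)\neq0$, then $V_G$ is not a gradient.

\begin{lem}\label{lem:cubic}
The functional $\Gamma$ vanishes on polynomials of degree at most two, and changes sign when two coordinates of $\R^3$ are exchanged in $G$. Moreover, $\Gamma_0:=\Gamma(X_{12}^2X_{22})\neq0$.
\end{lem}

\begin{proof}
In this proof, products of vectors are taken componentwise. Let $\{y,z\}$ be the determinant with rows $(1,1,1)$, $y$, $z$. Then $\la Z(\nu),e\ra=\{\nu^2,\nu e\}$. Inserting (\ref{frame}) and keeping the terms which are even in $f_1$, we get
\[
\widehat Z(s,f)=-\cos\alpha\sin\alpha\,\{f_1^2,f_2^2\}.
\]
Complete $f$ to an orthonormal basis, and put $\ell(s):=(\xi+\mu_1,\xi+\mu_2,\xi)$. By (\ref{pair}),
\begin{gather*}
\Gamma(G)=\int_{-s_0}^{s_0}I_G(\ell(s))\cos\alpha\sin\alpha\;k\,ds,\\
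I_G(\ell):=\fint_{O(3)}G\Big(\sum_j\ell_jf_j\otimes f_j\Big)\{f_1^2,f_2^2\}\,df .
\end{gather*}
Since $\{f_1^2,f_2^2\}=\det(f_1^2,f_2^2,f_3^2)$, this factor changes sign under an exchange of two coordinates, and also under an exchange of two of the $f_j$. The first property gives the assertion on signs. By the second, $I_G$ is alternating in $\ell$. So $I_G=0$ if $G$ has degree at most two, and
\[
I_G(\ell)=\gamma\,(\ell_1-\ell_2)(\ell_1-\ell_3)(\ell_2-\ell_3)
\]
if $G$ is cubic. As $\ell_1(s)>\ell_3(s)>\ell_2(s)$, it suffices to show that $\gamma\neq0$ for $G=X_{12}^2X_{22}$.

Write $x=f_1$ and $y=f_2$. Comparing the coefficients of $\ell_1^2\ell_2$, we have
\[
\gamma=\fint(x_1^2x_2^2y_2^2+2x_1x_2^3y_1y_2)\,\la My,y\ra,
\]
where $M=\diag(m_1,m_2,m_3):=\diag(x_3^2-x_2^2,\ x_1^2-x_3^2,\ x_2^2-x_1^2)$. Let $\Pi:=I-x\otimes x$. The mean of $y_iy_jy_ky_l$ over the unit circle in $x^\perp$ is $\frac18(\Pi_{ij}\Pi_{kl}+\Pi_{ik}\Pi_{jl}+\Pi_{il}\Pi_{jk})$. Since $\Tr M=\la Mx,x\ra=0$, the mean of $y_iy_j\la My,y\ra$ is $\frac14(m_i\delta_{ij}-(m_i+m_j)x_ix_j)$. Hence
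\[
4\gamma=\fint_\Sp\big(x_1^2x_2^2(x_1^2-x_3^2)(1-2x_2^2)+2x_1^2x_2^4(x_2^2-x_1^2)\big).
\]
The mean of $x_1^{2i}x_2^{2j}x_3^{2k}$ over $\Sp$ is $\frac{(2i-1)!!\,(2j-1)!!\,(2k-1)!!}{(2i+2j+2k+1)!!}$. Therefore
\[
4\gamma=\frac{3-1}{105}-\frac{2(9-3)}{945}+\frac{2(15-9)}{945}=\frac2{105}.\qedhere
\]
\end{proof}

By the rule on signs, Lemma \ref{lem:cubic} gives
\begin{equation}\label{table}
\begin{gathered}
\Gamma(X_{12}^2X_{22})=\Gamma(X_{13}^2X_{11})=\Gamma_0,\qquad
\Gamma(X_{12}^2X_{11})=\Gamma(X_{13}^2X_{33})=-\Gamma_0,\\
\Gamma(X_{11}^3)=\Gamma(X_{12}X_{23}X_{13})=0 .
\end{gathered}
\end{equation}

The next lemma produces a closed orbit by adding a linear function to $G$. In the application, this linear function comes from a change of variables, and only alters the obstacles.

\begin{lem}\label{lem:hopf}
Let $G$ be smooth near $\cK$ with $\Gamma(G)\neq0$. Then there are $c>0$ and an affine family $B_\kappa\in S^3$, $|\kappa|\leq1$, with the following property. Suppose that $H_{\e,\kappa}$ is continuous in $\kappa$ for the locally uniform topology, that $\|H_{\e,\kappa}\|\leq C\e$, and that
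\[
\e^{-1}H_{\e,\kappa}(X)\to G(X)+\Tr(B_\kappa X)\quad\mbox{uniformly on }\cK\times[-1,1]\mbox{ as }\e\to0 .
\]
Then, for every small $\e>0$, there is $\kappa$ such that the flow of $H_{\e,\kappa}$ has a closed orbit of diameter at least $c$.
\end{lem}

\begin{proof}
Since $V_G$ is not a gradient and $\Sp$ is simply connected, the curl of $V_G$ is nonzero at some $\nu_0$. We use the orthogonal projection $\Pi$ onto $\nu_0^\perp\cong\R^2$ as a chart $y$. At $\nu_0$, the field (\ref{linear}) has the value $-c_1\Pi B\nu_0$ and the derivative $-c_1(\Pi B\Pi-\la B\nu_0,\nu_0\ra\Pi)$. These can be any vector and any symmetric matrix. So we can choose $B_\kappa$ such that the field associated with $G+\Tr(B_\kappa\,\cdot)$ is
\[
\kappa y+\vartheta\,(-y_2,y_1)+O(|y|^2),
\]
where $\vartheta\neq0$ does not depend on $\kappa$. By Theorem \ref{thm:flow} (ii), the fields $\e^{-1}b_{H_{\e,\kappa}}$ converge to it as $\e\to0$, uniformly in $y$ and $\kappa$.

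Take $\varrho>0$ small, and then $\e$ small. After dividing $y$ by $\varrho$ and multiplying time by $\e$, the orbit starting from $(\varrho,0)$ is as close as we wish to that of the linear field, in $C^1([0,4\pi/|\vartheta|])$. So it goes once around the origin, and crosses the positive $y_1$-axis again transversally at a point $(R(\kappa),0)$, with $R(\kappa)/\varrho$ close to $\exp(2\pi\kappa/|\vartheta|)$. By (\ref{cont}) and transversality, $R$ is continuous. Since $R(-1)<\varrho<R(1)$, the orbit is closed for some $\kappa$. Its diameter is at least $c:=\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pucci}]
Changing the sign of $u$ and dividing $F$ by $\lambda$, we may assume that
\[
F(X)=\Pu^-_{1,\Lambda}(X)=-\Tr X-(\Lambda-1)\Tr X^+ ,
\]
where $X^+$ is the positive part of $X$. It suffices to treat $n=3$ and $n=4$, since solutions and obstacles can be extended as functions independent of the remaining variables.

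In each case below, we fix a large $K$ and define $G$. We then take $B_\kappa$ from Lemma \ref{lem:hopf}, and put $L:=(I-\e B_\kappa)^{1/2}\in S^3$. Note that $\Tr(LXL)=\Tr X-\e\Tr(B_\kappa X)$.

\underline{Case I: $n=3$.} Put $\e:=\Lambda-1$ and $X_\e:=K\diag(3/(1+\e),-1,-2)$, so that $F(X_\e)=0$. Let
\[
G(X):=3K-\Tr(X_0+X)^+ .
\]
For $X$ near $\cK$ and large $K$, the matrix $X_0+X$ has exactly one positive eigenvalue and two negative ones. So $G$ is smooth there. The third order term in the expansion of the positive eigenvalue is
\[
\sum_{j,k\geq2}\frac{X_{1j}X_{jk}X_{k1}}{d_jd_k}-X_{11}\sum_{j\geq2}\frac{X_{1j}^2}{d_j^2},\qquad d_2=4K,\quad d_3=5K,
\]
and the remainder is $O(K^{-3})$. By Lemma \ref{lem:cubic} and (\ref{table}),
\[
\Gamma(G)=-2\Gamma_0\Big(\frac1{16}-\frac1{25}\Big)K^{-2}+O(K^{-3})\neq0
\]
for large $K$. The functions
\begin{align*}
H_{\e,\kappa}(X)&:=F(X_\e+LXL)+\Tr X\\
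&\phantom{:}=\e\big(\Tr(B_\kappa X)-\Tr(X_\e+LXL)^++\Tr X_\e^+\big)
\end{align*}
satisfy the hypotheses of Lemma \ref{lem:hopf}.

\underline{Case II: $n=4$.} Now $\Lambda>1$ is fixed and $\e$ is a free parameter. Put $A:=K\diag(1,2,3)$, $d:=6K/\Lambda$, $\eta:=\sqrt{\e/(\Lambda-1)}$, and
\[
X_\e:=\begin{pmatrix}-A&\eta e_1\\ \eta e_1^T&d\end{pmatrix},\qquad G(X):=-\la(dI+A-X)^{-1}e_1,e_1\ra ,
\]
where $e_1=(1,0,0)$. Write $(dI+A)^{-1}=E=\diag(\beta_1,\beta_2,\beta_3)$. The numbers $\beta_1>\beta_2>\beta_3$ are constant multiples of $1/K$. The cubic term of $G$ is $-\beta_1^2(XEXEX)_{11}$, and the remainder is $O(K^{-5})$. By Lemma \ref{lem:cubic} and (\ref{table}),
\[
\Gamma(G)=-\Gamma_0\,\beta_1^2(\beta_2-\beta_3)(\beta_2+\beta_3-2\beta_1)+O(K^{-5})\neq0
\]
for large $K$.

Let $C_0$ be the constant of Theorem \ref{thm:flow} in dimension three. For $|X|\leq C_0$, large $K$ and small $\e$, the matrix $X_\e+(LXL\oplus0)$ has exactly one positive eigenvalue $\ell$. It solves
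\[
\ell=d+\eta^2\la(\ell I+A-LXL)^{-1}e_1,e_1\ra,
\]
and so it is smooth in $(\e,\kappa,X)$. Since $\Tr A=\Lambda d$, we have, for $|X|\leq C_0$,
\begin{align*}
H_{\e,\kappa}(X)&:=F(X_\e+(LXL\oplus0))+\Tr X\\
&\phantom{:}=\e\big(\Tr(B_\kappa X)-\la(\ell I+A-LXL)^{-1}e_1,e_1\ra\big).
\end{align*}
We extend $H_{\e,\kappa}$ to $S^3$ by composing it with the nearest point projection onto the ball $\{|X|\leq C_0\}$, which contains $\cK$. The hypotheses of Lemma \ref{lem:hopf} then hold.

In either case, for small $\e$, Lemma \ref{lem:hopf} gives $\kappa$ and a point $\nu$ on a closed orbit. Let $U=U_\nu$ be the corresponding solution in $\R^3$ for $H=H_{\e,\kappa}$. Then $U_\rho=U$ for some $\rho\in(0,1)$. By Lemma \ref{lem:spiral}, $U$ is not homogeneous, and neither of the sets $C^\pm[U]$ is a cone. With $x':=(x_1,x_2,x_3)$, put
\begin{gather*}
u(x):=\tfrac12\la X_\e x,x\ra+U(Lx'),\\
\psi(x):=\tfrac12\la X_\e x,x\ra+|Lx'|^2,\qquad\varphi(x):=\tfrac12\la X_\e x,x\ra-|Lx'|^2 .
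\end{gather*}
Since $|D^2U|\leq C_0$, we have $F(D^2u)=(-\Delta U+H(D^2U))(Lx')$ a.e. Likewise, $F(D^2\psi)=-6+H(2I)<0$ and $F(D^2\varphi)=6+H(-2I)>0$. Thus $u\in C^{1,1}$ satisfies (\ref{E}) a.e., and it is a stationary solution.

Finally, $u_\rho=u$, so the blow-ups of $u$ are the functions $u_r$, none of which is homogeneous. The sets $\Sp\cap r^{-1}C^\pm[u]$ are periodic in $\log r$ and not constant, so they do not converge.
\end{proof}

\subsection{Bellman operators and open sets of data}

We return to (\ref{model}) with any $n\geq3$. Up to finitely many linear conditions, every odd tangent field can be approximated by the fields $V_G$.

\begin{lem}\label{lem:dense}
Let $V$ be a continuous odd tangent field on $\Sp$ with
\begin{equation}\label{mom}
\int_\Sp\nu\wedge V(\nu)=0 .
\end{equation}
Then $V$ is a uniform limit of fields $V_G$, where each $G$ is a maximum of finitely many affine functions and $G(O)=0$.
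\end{lem}

\begin{proof}
We first allow all $G\in C(S^n)$. By the Hahn-Banach theorem, it suffices to show that every bounded functional on continuous odd tangent fields which annihilates all $V_G$ also annihilates $V$. The space of all $V_G$ is invariant under $O(n)$. So we may mollify the functional by convolution on $O(n)$, and assume that it is given by a smooth odd tangent field $Z$.

The matrix $X(s,f)$ determines $s$, because its second largest eigenvalue $\xi(s)$ is strictly increasing. It also determines $\pm f_1$ and $\pm f_2$. So for any continuous $\chi\geq0$ with compact support in $(-s_0,s_0)$, there is $G\in C(S^n)$ with $G(X(s,f))=\chi(s)\widehat Z(s,f)$. By (\ref{pair}), we get $\widehat Z\equiv0$.

For a great circle $\gamma$ with unit speed, put $y:=\la Z(\gamma),\gamma'\ra$. Since $Z$ is odd, the identity $\widehat Z=0$ for the pair $(\gamma(\tau),\gamma'(\tau))$ means that
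\[
y(\tau-\alpha(s))=y(\tau+\alpha(s))\quad\mbox{for all }\tau\in\R,\ |s|<s_0 .
\]
By (\ref{hess}), $\alpha(0)=\pi/4$. As $s\to-s_0$, the matrix $D^2w_\nu-\xi I$ tends to a positive multiple of $(\nu-s\theta)\otimes(\nu-s\theta)$, so $\cos^2\alpha\to1-s_0^2$. This is not $1/2$, by Proposition \ref{prop:cone} (i). Hence $y$ has an interval of periods, and is constant. As $\gamma$ was arbitrary, $Z$ is a Killing field, that is, $Z(\nu)=S\nu$ with $S$ antisymmetric. It is orthogonal to $V$ by (\ref{mom}).

Now approximate $G$ on $\cK$ by a polynomial, and add $C|X|^2$ to make it convex on a ball containing $\cK$. Approximate the result on this ball by a maximum of finitely many affine functions, and subtract the value at $O$. By (\ref{V2}), neither $C|X|^2$ nor a constant contributes to $V_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bellman}]
\underline{Step 1: the operator.} We construct an odd field $V$ satisfying (\ref{mom}) and a compact region $\cA\subset\Sp$ with smooth, possibly empty, boundary, such that $V\neq0$ on $\cA$ and $V$ points strictly inwards on $\partial\cA$.

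Let $n$ be odd. In a small cap, take a smooth field with a hyperbolic attracting closed orbit, and let $\cA$ be a suitable tubular neighborhood of the orbit. Extend the field to an odd field $V_0$ on $\Sp$. Let $\chi\geq0$ be smooth, even, not identically zero, and zero on the cap. The form $S\mapsto\int_\Sp\chi|S\nu|^2$ is positive definite on antisymmetric matrices. So $V:=V_0-\chi S\nu$ satisfies (\ref{mom}) for some such $S$.

Let $n$ be even, and take $\cA:=\Sp$. Choose finitely many points $\nu_j$, no two equal or antipodal, and unit vectors $\zeta_j\perp\nu_j$, such that the bivectors $\nu_j\wedge\zeta_j$ include all the coordinate bivectors with both signs. The field $\nu\mapsto i\nu$ on $\Sp\subset\mathbb C^{n/2}$ is odd and has no zeros. Rotating its values near the points $\pm\nu_j$, we obtain an odd field $V_0$ without zeros such that $V_0(\nu_j)=\zeta_j$. The integrals $\int_\Sp\chi\,\nu\wedge V_0$, for positive even continuous $\chi$, form a convex cone whose closure contains all $\nu_j\wedge\zeta_j$. This cone is dense and convex, so it is the whole space. Thus $V:=\chi V_0$ satisfies (\ref{mom}) for some $\chi>0$.

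By Lemma \ref{lem:dense}, choose $G$ with $V_G$ close to $V$. If $c$ is small, $\e\leq c$ and $\|H-\e G\|\leq c\e$, then $\e^{-1}b_H$ is also uniformly close to $V$, by Theorem \ref{thm:flow} (ii). Therefore $\Phi_\tau(\cA)$ lies in the interior of $\cA$ for $\tau>0$, and the diameters of the forward orbits in $\cA$ are bounded below independently of $\e$ and $H$. For even $n$, assertion (ii) now follows from Theorem \ref{thm:flow} (iii) and Lemma \ref{lem:spiral}.

\underline{Step 2: trapping.} Fix $H$ as above, and $U:=U_\nu$ with $\nu$ in the interior of $\cA$. We claim that the following holds for small $h>0$. If $u$ is a solution in $Q_2(0,t_0)$ with $|u-U|\leq2h$, and the origin is a free boundary point of $u(\cdot,t_0)$, then $(0,t_0)$ is a spiral point.

Take a sequence of such solutions with $h\to0$, and let $v^k$ be their slices at the given times. Fix $\sigma\geq\|H\|$ and $r_0$ as in Lemma \ref{lem:close}, and $r_1\leq1/2$ with $\omega(2r_1)\leq\sigma$. We have $W(U_{r_1})<W_*/2$, so Lemma \ref{lem:close} (i) applies to $v^k_{r_1}$ for large $k$. Thus $W(v^k_r)\leq W_*/2$ for $r\leq r_0r_1$.

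It follows that for any $r_k\in(0,1]$, a subsequence of $v^k_{r_k}$ converges uniformly in $B_1$ to an element of $\cM_H$. If $r_k\to0$, this follows from (\ref{slice}) and (N1). If $r_k$ stays away from $0$, it follows from $v^k\to U$. Hence
\[
\sup_{0<r\leq1}\big|a(v^k_{r/2})-\Phi_{\log2}(a(v^k_r))\big|\to0\quad\mbox{as }k\to\infty .
\]
The set $\Phi_{\log2}(\cA)$ is compact in the interior of $\cA$, and $a(v^k)\to\nu$. So for large $k$, induction gives $a(v^k_{2^{-j}})\in\cA$ for all $j\geq0$. Since $\cA$ is forward invariant, every blow-up of $v^k$ is some $U_{\nu'}$ with $\nu'\in\cA$. The claim follows from Lemma \ref{lem:spiral}.

\underline{Step 3: the data.} Fix a small $h>0$ as in Step 2. Let $u^\pm$ be the stationary solutions in $B_2$ with boundary values $[U\pm h]$. By Lemma \ref{lem:order}, $u^+=\psi$ and $u^-=\varphi$ near the origin. For $T>12$, put
\[
g_0(x,t):=[U(x)+h(t)],
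\]
where $h(t)$ is continuous and nondecreasing, equal to $-h$ on $[0,T/3]$ and to $h$ on $[2T/3,T]$. Let $u$ be the solution with an admissible datum $g$ such that $\sup|g-g_0|<\eta\leq h$. By comparison, $|u-U|\leq2h$ in $\Omega_T$.

The functions $|u-u^\pm|$ are subsolutions of (\ref{sub}). On the lateral boundary, $|u-u^-|\leq\eta$ for $t\leq T/3$, and $|u-u^+|\leq\eta$ for $t\geq2T/3$. Comparing them with $\eta+C(5-|x|^2)\exp(-c'(t-t_1))$, where $t_1=0$ or $2T/3$ and $c'=c'(n)>0$ is small, we get
\[
|u(\cdot,T/3)-u^-|+|u(\cdot,T)-u^+|\leq2\eta+C\exp(-c'T/3).
\]
Fix $T$ large and $\eta$ small. By (\ref{slice}) and (N1), we have $u(\cdot,T/3)=\varphi$ and $u(\cdot,T)=\psi$ near the origin.

The times in $[T/3,T]$ at which $u$ coincides with $\varphi$ near the origin form an open set, again by (N1). The same is true for $\psi$, and these two sets are disjoint and nonempty. So the origin is a free boundary point of $u(\cdot,t_0)$ for some $t_0\in(T/3,T)$. By Step 2, $(0,t_0)$ is a spiral point.
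\end{proof}

\section{Appendix: Homogeneous solutions for the Laplacian}

Put $Y:=q_0'$. Differentiating (\ref{ode}) gives $(1-s^2)Y''=-(n+1)(Y-sY')$. It follows that
\begin{equation}\label{Y}
Y-sY'=\varpi:=(1-s^2)^{-\frac{n+1}2},\qquad Y''=-(n+1)(1-s^2)^{-\frac{n+3}2}.
\end{equation}
So $Y$ is even and strictly concave, and tends to $-\infty$ at $\pm1$. It has exactly one zero $s_0$ in $(0,1)$. Since $n\geq3$, (\ref{Y}) also shows that $q_0$ is unbounded at $\pm1$. The general solution of (\ref{ode}) is
\begin{equation}\label{gen}
c\,q_0(s)+b\,(ns^2-1),\qquad b,c\in\R .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
(i) By (\ref{Y}),
\[
Y(s)=1-\sum_{k\geq1}\frac{\varpi_k}{2k-1}s^{2k},\qquad\varpi_k=\frac1{k!}\prod_{j=0}^{k-1}\frac{n+1+2j}2 .
\]
For $n=2$, this series is $(1-2s^2)/\sqrt{1-s^2}$, which vanishes at $s^2=1/2$. The numbers $\varpi_k$ increase strictly with $n$, while $\varpi_kn^{-k}$ decrease strictly. So $Y(1/\sqrt2)<0<Y(1/\sqrt n)$ for $n\geq3$.

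(ii) The functions in the list are solutions. Conversely, let $w$ be a homogeneous stationary solution which is not an obstacle. If its coincidence set is null, then $w$ is harmonic and $w\in\cQ$. So assume that this set has positive measure.

Choose $\nu\in\Sp$ with $\int_\Sp w\,x\in\R\nu$. Let $S$ be antisymmetric with $S\nu=0$, and put $v:=\la Sx,Dw\ra$. This function is homogeneous of degree two, continuous, harmonic in $N[w]$ and zero elsewhere, and it belongs to $H^1(\Sp)$. Hence $\int_\Sp|\nabla_\Sp v|^2=2n\int_\Sp v^2$. It is also orthogonal on $\Sp$ to constants and linear functions. So $v$ is a spherical harmonic of degree two. It vanishes on a set of positive measure, and therefore $v=0$. This shows that $w=|x|^2\tilde q(s)$, with $\tilde q\in C^1(-1,1)$ and $|\tilde q|\leq1$.

Let $I$ be a component of $\{|\tilde q|<1\}\cap(-1,1)$. Then $I\neq(-1,1)$, and $\tilde q$ has the form (\ref{gen}) on $I$. At an endpoint of $I$ inside $(-1,1)$, we have $|\tilde q|=1$ and $\tilde q'=0$. If $c=0$, this endpoint is $0$ and $|b|=1$. The other endpoint is then $\pm1$, where $|\tilde q|=n-1>1$, which is impossible. So $c\neq0$, and we may assume $c>0$ after replacing $\nu$ by $-\nu$.

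Since $q_0$ is unbounded, both endpoints of $I$ lie in $(-1,1)$. They are the two zeros $-s_1<0<s_2$ of the strictly concave function $cY+2nbs$. In particular, every component contains $0$, so $I$ is the only one. Also $\tilde q(-s_1)=-1$ and $\tilde q(s_2)=1$. It remains to prove that $b=0$.

The function $2\tilde q-s\tilde q'=c\int_0^s\varpi-2b$ takes the values $-2$ and $2$ at the endpoints. Hence
\begin{equation}\label{bal}
\int_{s_1}^{s_2}\varpi\,ds=\frac{4b}c=\frac{2\beta}n,\qquad\mbox{where }\beta:=\frac{2nb}c .
\end{equation}
By (\ref{Y}), $z:=Y(s)/s$ satisfies $dz/ds=-\varpi/s^2$, and decreases from $+\infty$ to $-\infty$ on $(0,1)$. It equals $\beta$ at $s_1$ and $-\beta$ at $s_2$. Write $s^2=y(z)$. Then (\ref{bal}) becomes
\[
\int_0^\beta\Big(y(z)+y(-z)-\frac2n\Big)dz=0 .
\]
So it suffices to show that $y(z)+y(-z)>2/n$ for all $z\geq0$.

This holds at $z=0$ by (i). Suppose that there is a first $z>0$ where equality holds. Then $y(\mp z)=(1\pm\tau)/n$ for some $\tau\in(0,1)$. We have $y'=-k(y)$ with $k(y):=2y^{3/2}(1-y)^{(n+1)/2}$, and
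\[
\log\frac{k(y(-z))}{k(y(z))}=3\,\mathrm{artanh}\,\tau-(n+1)\,\mathrm{artanh}\frac\tau{n-1}\geq\Big(3-\frac{n+1}{n-1}\Big)\mathrm{artanh}\,\tau>0 .
\]
So $y(z)+y(-z)$ has a positive derivative at this first point, a contradiction. Thus $b=0$ and $w=w_\nu$.

(iii) Decompose an eigenfunction into spherical harmonics of degree $j$ in $e\in\Sp\cap\nu^\perp$. For $j=0$, the profile has the form (\ref{gen}) and vanishes at $\pm s_0$. Since $q_0(s_0)>0$ and $ns_0^2\neq1$, it is zero. For $j=1$, the functions $J_{\nu,\zeta}$ are eigenfunctions with a positive profile. So $2n$ is the lowest eigenvalue of the corresponding Sturm-Liouville problem, and it is simple. For $j\geq2$, the lowest eigenvalue is strictly larger than for $j=1$.
\end{proof}

\end{document}
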